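\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[All Detection Thresholds of the Nearest Neighbor Test]{The Power Curve and All Detection Thresholds of the Nearest Neighbor Two-Sample Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-sample test based on the directed $K$-nearest neighbor graph
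in $\R^d$, with $K$ and $d$ fixed. Bhattacharya analyzed its detection
threshold for smooth families with compact convex support and Poisson sample
sizes, and, when $d\ge9$, for nondegenerate directions only. We remove these
restrictions. For every family that is regular in the parameter, one formula
gives the power against all shrinking alternatives, and the threshold is
$\lambda_N+(\lambda_N^2+N^{-1/2})^{1/2}$ for an explicit integral $\lambda_N$
computed under the null. Expanding $\lambda_N$ shows that the known phase
transition at dimension $8$ is the first of infinitely many. For smooth
families the thresholds are $N^{-1/4}$, $N^{-j/d}$ and $N^{-1/2+j/d}$ with
$2\le j<d/4$, and all of them occur. Without smoothness, every exponent in
$(0,\frac12)$ occurs in every dimension. We find the threshold in every
direction of the multivariate normal family, where the critical dimensions are
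$8,16,24,\ldots$. We also identify a boundary term, absent from the earlier
formula, which can change the limiting power from $1$ to $0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_{N_1}$ and $Y_1,\ldots,Y_{N_2}$ be independent samples from
Lebesgue densities $f$ and $g$ on $\R^d$, and consider testing
\[
H_0:f=g\quad\text{versus}\quad H_1:f\ne g .
\]
Put $N=N_1+N_2$, $p=N_1/N$ and $q=1-p$. Throughout, $d$ is fixed,
$N\to\infty$, and $p$ converges, at an arbitrary rate, to a point of $(0,1)$.

Friedman and Rafsky \cite{FR} proposed to build a geometric graph on the pooled
sample and to reject when few edges join the two samples. The nearest neighbor
version was analyzed by Schilling \cite{Schilling} and Henze \cite{Henze}. It is
asymptotically distribution-free and consistent, but its Pitman efficiency is
zero \cite{B19}. The question is then how fast $g$ may approach $f$ and still be
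detected.

\subsection{The $K$-nearest neighbor test}

Fix $K\ge1$. The $K$-nearest neighbor ($K$-NN) graph has a directed edge from
each point of the pooled sample to each of the $K$ other points closest to it
(to all other points, if there are fewer than $K$). Let $T$ be the number of
edges from an $X$ to a $Y$. We treat both fixed sample sizes and the
\emph{Poissonized} model, in which the sizes are independent Poisson variables
with means $N_1$ and $N_2$. The test rejects when
\begin{equation}\label{test}
T-\E_{H_0}T\le \sigma\sqrt N\,z_\alpha,\qquad z_\alpha=\Phi^{-1}(\alpha),
\end{equation}
where $\Phi$ is the standard normal distribution function and $\sigma^2$ is the
asymptotic null variance, given in \eqref{sigma}.

Let $\{f_\theta\}$ be a parametric family, and take $f=f_{\theta_1}$ and
$g=f_{\theta_1+\delta_Nh}$ with $0<\delta_N\to0$. A sequence $t_N\to0$ is the
\emph{detection threshold} in the direction $h$ if the power is at most
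$\alpha+o(1)$ whenever $\delta_N/t_N\to0$, and tends to $1$ whenever
$\delta_N/t_N\to\infty$. It is defined up to bounded factors. We write
$u_N\asymp v_N$ when $u_N/v_N$ eventually stays between two positive constants.

\subsection{Earlier work}

Bhattacharya \cite[Theorem 4.2]{B20} studied the Poissonized test for smooth
families with a common compact convex support. He found the threshold $N^{-1/4}$
for $d\le8$. For $d\ge9$ he found $N^{-1/2+2/d}$ or $N^{-2/d}$, according to the
sign of a linear functional of $h$. That paper leaves open the
\emph{degenerate directions}, in which the functional vanishes, and the power at
the point where it jumps from $0$ to $1$. It also anticipates, without proof,
extensions to unbounded supports and to fixed sample sizes.

Huang and Sen \cite{HS} obtained detection thresholds for a kernel statistic for
several samples. Kanekar \cite{Kanekar} extended the Poissonized analysis to
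$K=o(N^{1/4})$ and to a two-sided test. Chen \cite{Chen} studies the generalized
edge-count test on the $1$-NN graph when the dimension may grow. To our
knowledge the degenerate directions have not been classified, even for normal
data.

Expansions in powers of $N^{-1/d}$ are familiar for other nearest neighbor
quantities. These include distances \cite{PM}, classification risk \cite{SV},
entropy estimators \cite{BSY,MSH}, matching estimators \cite{VTY} and graph
correlations \cite{ACH}. Our expansions use the same change of variable, from
the radius of a ball to its mass. To obtain a threshold one must also decide
which coefficient is the first nonzero one, and find its sign.

\subsection{Summary of results}

\begin{enumerate}
\item[1.] Theorem \ref{thm:power} gives the power along every sequence
$\delta_N\to0$, and the threshold in every direction, in both sampling models.
It assumes nothing about the support or about smoothness in $x$. It also
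resolves the jump from $0$ to $1$ into a normal profile.
\item[2.] Theorem \ref{thm:exp} and Corollary \ref{cor:exp} evaluate the
threshold for smooth families, degenerate directions included. They cover smooth
domains, convex polytopes, and unbounded supports with tails as heavy as those
of the Cauchy law. On any convex body we find the leading constant, which
corrects the one in \cite{B20} (Remark \ref{rem:correction}).
\item[3.] Theorem \ref{thm:normal} solves the multivariate normal family. For a
change $H$ of the covariance $\Sigma$, the threshold is decided by the first
nonzero term of $\tr(H\Sigma^{-2}),\tr(H\Sigma^{-3}),\ldots$. If this is the
$m$-th term, the critical dimension is $8m$.
\item[4.] Theorem \ref{thm:all} shows that every exponent permitted by these
results is attained.
\end{enumerate}
We do not treat growing $K$ or other graphs.

\subsection{Organization}

Section \ref{sec:clt} gives the limiting distribution of $T$. Section
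\ref{sec:power} contains the main results and the examples. The proofs are in
the appendices.

\section{Distribution under shrinking alternatives}\label{sec:clt}

Add the origin to a unit rate Poisson process on $\R^d$ and form the $K$-NN
graph. Let $\Delta^\downarrow$ be the in-degree of the origin, and $\Delta^+$
the number of points joined to it in both directions. Put
\begin{equation}\label{sigma}
\sigma^2=p^2q^2(K+\E\Delta^+)+p^3q\Var\Delta^\downarrow+
\begin{cases}0&\text{for fixed sizes},\\
K^2pq(1-3pq)&\text{for Poisson sizes}.\end{cases}
\end{equation}
Write $B_{xy}$ for the closed ball $B(x,|x-y|)$, and let
$\pi_K(t)=e^{-t}\sum_{k=0}^{K-1}t^k/k!$. Denote by $F$, $G$ and $\nu$ the laws
with densities $f$, $g$ and $\phi=pf+qg$.

\begin{ppn}\label{ppn:clt}
Let $f$ be any density, and let $g=g_N$ be densities with $\|g_N-f\|_1\to0$. In
both sampling models, $(T-\E T)/(\sigma\sqrt N)$ converges in distribution to
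$N(0,1)$, and
\begin{equation}\label{mean}
\E T=N^2pq\iint f(x)g(y)\,\pi_K\bigl(N\nu(B_{xy})\bigr)\dd x\dd y+O(\log^3N).
\end{equation}
\end{ppn}

In particular \eqref{test} has asymptotic level $\alpha$. The proof, in Appendix
\ref{app:clt}, couples the alternative with the null.

\section{Local power of the $K$-NN test}\label{sec:power}

\subsection{Power against local alternatives}

Our only hypothesis concerns the dependence on $\theta$.

\begin{assumption}\label{ass}
The map $\theta\mapsto\sqrt{f_\theta}$ is twice continuously differentiable from
a Euclidean neighborhood of $\theta_1$ into $L^2(\R^d)$, and the Fisher
information at $\theta_1$ is nonsingular.
\end{assumption}

For $h\ne0$, let $s=h^\top\nabla_\theta f_\theta/f_\theta$ be the score at
$\theta_1$, and let $I(h)=\int s^2f$. Define the \emph{drift}
\begin{equation}\label{drift}
\lambda_N=\lambda_N(h)=N\iint\{s(y)-s(x)\}\,\pi_K\bigl(NF(B_{xy})\bigr)
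f(x)f(y)\dd x\dd y .
\end{equation}
It is linear in $h$ and does not involve $p$. By the Mecke formula, $N\lambda_N$
is the expected sum of $s(y)-s(x)$ over the edges $x\to y$ of the $K$-NN graph
of a Poisson process with intensity $Nf$.

\begin{thm}\label{thm:power}
Under Assumption \ref{ass}, $\lambda_N(h)\to0$, and there are numbers
\[
\delta_N^*=(1+o(1))\,\frac{\lambda_N(h)}{qKI(h)}
\]
with the following property. In both sampling models, and for every real
sequence $\delta_N\to0$, the power of \eqref{test} against
$g=f_{\theta_1+\delta_Nh}$ is
\begin{equation}\label{power}
\Phi\Bigl(z_\alpha+\frac{p^2q^2KI(h)}{\sigma}\,\sqrt N\,
\delta_N(\delta_N-\delta_N^*)\Bigr)+o(1).
\end{equation}
These statements hold uniformly over unit vectors $h$. The detection threshold
in the direction $h$ is
\begin{equation}\label{threshold}
t_N(h)=\lambda_N(h)+\sqrt{\lambda_N(h)^2+N^{-1/2}} .
\end{equation}
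\end{thm}

The proof is in Appendix \ref{app:power}. We record some consequences, writing
$b$ and $c$ for the limits of $qKI(h)$ and $p^2q/\sigma$.

\begin{enumerate}
\item[(a)] We always have $t_N(h)\,t_N(-h)=N^{-1/2}$. Any gain over the rate
$N^{-1/4}$ in one direction is matched by an equal loss in the opposite
direction. The threshold is $N^{-1/4}$ if and only if $\lambda_N=O(N^{-1/4})$.
\item[(b)] If $N^{1/4}\lambda_N\to a$ and $N^{1/4}\delta_N\to u$, the power
tends to $\Phi(z_\alpha+c(bu^2-au))$.
\item[(c)] Suppose that $N^\gamma\lambda_N\to a\ne0$ with $\gamma<\frac14$. The
threshold is $N^{-1/2+\gamma}$ if $a<0$, and $N^{-\gamma}$ if $a>0$. The power
tends to
\[
\Phi(z_\alpha-cau)\ \text{ if }N^{\frac12-\gamma}\delta_N\to u,\qquad
\Phi(z_\alpha+cau)\ \text{ if }N^{\frac12-\gamma}(\delta_N-\delta_N^*)\to u .
\]
For $a>0$ the power therefore falls from $\alpha$ to $0$, and later rises to $1$
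in a window of width $N^{-1/2+\gamma}$ around $\delta_N^*$. This window is the
case left undecided at the ``special point'' of \cite{B20}.
\end{enumerate}

\subsection{Critical exponents}

It remains to evaluate $\lambda_N$. Let $V_d$ be the volume of the unit ball, and
put
\[
C_{K,j}=V_d^{-j/d}\int_0^\infty t^{j/d}\pi_K(t)\dd t
=V_d^{-j/d}\sum_{k=0}^{K-1}\frac{\Gamma(k+1+j/d)}{k!}.
\]
The symbol $[r^j]$ extracts the coefficient of $r^j$ from a Taylor series at
$0$. Where $f(x)>0$, let
\[
Q_x(r)=\frac{F(B(x,r))}{V_dr^df(x)},\qquad
R_x(r)=\frac1{F(B(x,r))}\int_{B(x,r)}\{s(y)-s(x)\}f(y)\dd y .
\]

\begin{thm}\label{thm:exp}
Let Assumption \ref{ass} hold.

\emph{(a)} Suppose that the support $S$ of $f$ is the closure of a bounded
Lipschitz domain, for instance a convex body, with outer normal $\mathbf n$.
Suppose that on $S$ the function $f$ is positive, and $f$ and $s$ agree with
functions in $C^1(\R^d)$ and $C^2(\R^d)$, respectively. Then
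$N^{2/d}\lambda_N\to a_2$, where
\begin{equation}\label{a2}
a_2=\frac{C_{K,2}}{2d}\int_Sf^{1-\frac2d}
\bigl(\Delta s+2\nabla s\cdot\nabla\log f\bigr)
-\frac{C_{K,2}}2\bigl(2^{2/d}-1\bigr)\int_{\partial S}f^{1-\frac2d}\,
\partial_{\mathbf n}s .
\end{equation}

\emph{(b)} Suppose in addition that these two functions are $C^\infty$, and that
$S$ has a $C^\infty$ boundary or is a convex polytope. Then there are numbers
$a_j$, with $a_j/C_{K,j}$ independent of $K$, such that for every $J\ge2$
\[
\lambda_N=\sum_{j=2}^Ja_jN^{-j/d}+O(N^{-(J+1)/d}).
\]

\emph{(c)} Suppose instead that $f$ and $s$ are $C^\infty$ on the open set
$O=\{f>0\}$, and that there are measurable $\ell,w:O\to(0,\infty)$ with
$B(x,\ell(x))\subset O$ such that, for every $k\ge1$,
\[
\sup_{B(x,\ell(x))}|\nabla^k\log f|\le\frac{C_k}{\ell(x)^k},\qquad
\sup_{B(x,\ell(x))}|\nabla^ks|\le\frac{C_kw(x)}{\ell(x)^k},\qquad
\int_O\Bigl(w^2f+\sqrt{f/\ell^d}\Bigr)<\infty .
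\]
Then $\lambda_N=\sum_{2\le j\le d/4}a_jN^{-j/d}+o(N^{-1/4})$, where
\begin{equation}\label{aj}
a_j=C_{K,j}\Bigl(\frac1d+\frac1j\Bigr)\int_Of(x)^{1-\frac jd}\,
[r^j]\bigl\{Q_x(r)^{-j/d}\,rR_x'(r)\bigr\}\dd x .
\end{equation}
In this case $a_j=0$ for odd $j$.
\end{thm}

The proof is in Appendix \ref{app:exp}. Part (c) applies, with $w=1$, to the
normal family (take $\ell(x)=1/(1+|x|)$) and to the multivariate $t$ families,
Cauchy included (take $\ell(x)=(1+|x|)/2$). Substituting in \eqref{threshold}
gives the following classification.

\begin{cor}\label{cor:exp}
Assume the hypotheses of Theorem \ref{thm:exp}(b) or (c). If $a_j=0$ for all
$2\le j<d/4$, the threshold is $N^{-1/4}$. Otherwise, let $j$ be the least index
with $a_j\ne0$. The threshold is then $N^{-j/d}$ if $a_j>0$, and $N^{-1/2+j/d}$
if $a_j<0$. In all cases it is independent of $K$ and $p$.
\end{cor}

Under the weaker hypotheses of part (a), the same conclusion holds if $d\le8$ or
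$a_2\ne0$. In the remaining cases the threshold is still \eqref{threshold}, but
its exponent need not belong to this list; see Theorem \ref{thm:all}(a).

\subsubsection{Proof outline}

As in \cite{B20}, we differentiate the mean of $T$ twice in the parameter. The
first derivative at the null is an exact multiple of $\lambda_N$. The second
derivative converges, uniformly near the null and with no spatial regularity, by
an approximation argument modeled on Stone's consistency theorem \cite{Stone}.
The mean shift is therefore a parabola with zeros $0$ and $\delta_N^*$, up to a
factor $1+o(1)$, and this gives \eqref{power}. The boundary term in \eqref{a2}
comes from an exact identity: the expected displacement to the nearest neighbors
is a gradient. For the normal family, the difficulty is to show that the
coefficients \eqref{aj} do not vanish. We deduce this from a recursion with
nonnegative coefficients.

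\subsection{Examples}

\subsubsection{Example: the multivariate normal family}

No truncation of the support is needed here.

\begin{thm}\label{thm:normal}
Let $f$ and $g$ be the densities of $N(\mu,\Sigma)$ and
$N(\mu+\delta_Nv,\Sigma+\delta_NH)$, where $\Sigma$ is positive definite, $H$ is
symmetric and $(v,H)\ne0$. Put
\[
\tau_k=\tr(H\Sigma^{-k-1}),\qquad
m=\inf\{k\ge1:\tau_k\ne0\}\in\{1,2,\ldots,\infty\}.
\]
If $d<8m$, then $\lambda_N=o(N^{-1/4})$. If $d\ge8m$, then
\[
N^{2m/d}\lambda_N\to(-1)^mc_{d,m}\,C_{K,2m}\,(\det\Sigma)^{m/d}\,\tau_m,
\]
where $c_{d,m}>0$ depends only on $d$ and $m$. The detection threshold is
therefore
\[
\begin{cases}
N^{-1/4}&\text{if }d\le8m,\\
N^{-1/2+2m/d}&\text{if }d>8m\text{ and }(-1)^m\tau_m<0,\\
N^{-2m/d}&\text{if }d>8m\text{ and }(-1)^m\tau_m>0 .
\end{cases}
\]
\end{thm}

The proof is in Appendix \ref{app:normal}. A location change has $m=\infty$, and
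a change of the overall scale has $m=1$. This proves the rates predicted in
\cite{B20} for these two untruncated families.

If $\Sigma$ has $k$ distinct eigenvalues, a Vandermonde determinant shows that
the possible values of $m$ are exactly $1,\ldots,k$ and $\infty$. For instance,
let $d=20$, $\Sigma=\diag(\mathrm I_{10},\frac12\mathrm I_{10})$ and
$H=\diag(4\mathrm I_{10},-\mathrm I_{10})$. Then $\tau_1=0$ and $\tau_2=-40$.
The thresholds for $H$ and $-H$ are $N^{-3/10}$ and $N^{-1/5}$, whereas
nondegenerate directions have $N^{-2/5}$ or $N^{-1/10}$.

\subsubsection{Example: exponential tilts}

\begin{thm}\label{thm:all}
Let $d\ge1$, $\theta_1=0$ and $h=1$.

\emph{(a)} Let $\beta>0$, and let $f_\theta(x)$ be proportional to
$\exp\{\theta(1-|x|^2)^\beta\}$ on the unit ball. Then
$\lambda_N\asymp N^{-(1+\beta)/d}$.

\emph{(b)} For every $\gamma\in(0,\frac14]$ there is a one-parameter exponential
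family on $\R^d$, with bounded sufficient statistic, for which
$\lambda_N\asymp N^{-\gamma}$.
\end{thm}

The proof is in Appendix \ref{app:all}. Taking $\beta=j-1$ and $h=\pm1$ in (a)
produces every threshold listed in Corollary \ref{cor:exp}. Thus every multiple
of $4$ from $8$ onward is the critical dimension of a smooth family on a ball.
By (b), every exponent in $(0,\frac12)$ occurs in every dimension if only
Assumption \ref{ass} is imposed. No other exponent is possible, because
$\lambda_N\to0$.

\begin{remark}\label{rem:correction}
The linear coefficient in \cite[Theorem 4.2]{B20} corresponds to the first
integral in \eqref{a2}. The second integral cannot be omitted, since it can
reverse the sign. For $\beta=1$ in Theorem \ref{thm:all}(a), the first term of
\eqref{a2} is $-C_{K,2}V_d^{2/d}$, while
\[
a_2=C_{K,2}V_d^{2/d}\bigl\{d(2^{2/d}-1)-1\bigr\}>0 .
\]
Appendix \ref{app:all} confirms this sign by an independent argument. For
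$d\ge9$ and $\delta_N=N^{-1/4}$ the power thus tends to $0$, where the statement
in \cite{B20} gives $1$. Also, the quadratic coefficient stated there is twice
the one in \eqref{power}; the difference is the factor $\frac12$ in Taylor's
formula.
\end{remark}

\appendix

\section{Proof of Proposition \ref{ppn:clt}}\label{app:clt}

From now on, $c$ and $C$ denote positive constants that do not depend on $N$.

\subsection{Preliminaries}

We use two forms of Stone's cone lemma \cite[Lemma 11.1 and Corollary
11.1]{DGL}, with a constant $\gamma_d$ depending only on $d$. In a finite set
with distinct interpoint distances, each point is among the $k$ nearest
neighbors of at most $\gamma_dk$ points. For every absolutely continuous law
$\nu$,
\begin{equation}\label{stone}
\nu\{x:\nu(B_{xy})\le t\}\le\gamma_dt\qquad(y\in\R^d,\ t>0).
\end{equation}
Also, for fixed $x$ and $Y\sim\nu$, the variable $\nu(B_{xY})$ is uniform on
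$[0,1]$.

\subsection{The null distribution}

Let $n>K$ be the size of the pooled sample. Let $c_i$ indicate that point $i$
belongs to the first sample, let $\xi_i=c_i-p$, and let $d_i$ be the in-degree of
$i$. Expanding $T=\sum_{i\to j}(p+\xi_i)(q-\xi_j)$ gives
\begin{equation}\label{decomp}
T=Kpqn+K(q-p)\sum_i\xi_i+U,\qquad
U=-p\sum_i(d_i-K)\xi_i-\sum_{i\to j}\xi_i\xi_j .
\end{equation}
In both models $\E_{H_0}T=KpqN+O(1)$.

First let the labels be i.i.d.\ Bernoulli$(p)$, independent of the locations.
Given the locations, $U$ is centered and uncorrelated with $\sum\xi_i$, and its
variance is
\[
p^3q\sum_i(d_i-K)^2+p^2q^2\bigl(Kn+\#\{(i,j):i\to j,\ j\to i\}\bigr).
\]
For i.i.d.\ points with any density, the average of a bounded, stabilizing,
translation and scale invariant functional converges in probability to its mean
at the origin of a unit rate Poisson process \cite[Theorem 2.1]{PY}. The variance
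above, divided by $N$, is therefore the sum of the first two terms of
\eqref{sigma}, up to $o_P(1)$.

Given the locations, the centered terms of \eqref{decomp} are bounded and have a
dependency graph of bounded degree. Such sums are asymptotically normal when
their variance is of order $N$ \cite{CS}. In the Poissonized model, $Kpq(n-N)$ is
determined by the locations and so adds an independent normal limit. Since
$p^2q^2+pq(q-p)^2=pq(1-3pq)$, this proves the null limit in that model.

For fixed sizes, start from i.i.d.\ labels. Flip a uniformly chosen set of
$k=|\sum\xi_i|=O_P(\sqrt N)$ labels in the class that is too large. The new
labels have the null distribution, and for them $T=KpqN+U$. Flipping label $i$
alone changes $U$ by $\pm e_i$, with a sign fixed by the class, where
\[
e_i=p(d_i-K)+\sum_{j:\,i\to j}\xi_j+\sum_{j:\,j\to i}\xi_j=O(1).
\]
The sums $\sum c_ie_i$ and $\sum(1-c_i)e_i$ have mean $0$ and variance $O(N)$. So
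the average of $e_i$ over either class is $O_P(N^{-1/2})$, and its sum over the
flipped set is $O_P(N^{1/4})$. The remaining change in $U$ comes from edges with
both ends flipped, and there are $O_P(1)$ of those. Thus $U$ changes by
$o_P(\sqrt N)$, and the null limit follows.

\subsection{Coupling with the alternative}

Couple the $Y_j$ maximally and independently with variables $Y_j'\sim f$. Let $T'$
be the statistic computed from the $X_i$ and $Y_j'$, and let $W=T-T'$. The number
$D$ of moved points has mean $o(N)$.

Call an index \emph{disturbed} if its ordered list of $K+1$ nearest neighbors
differs between the two configurations. A disturbed index is moved, or has a
moved index in one of its two lists. By the cone lemma, there are at most $CD$
disturbed indices.

Deleting index $i$ changes $T$ by a bounded amount. This amount is determined by
the labels, the list of $i$, and the lists containing $i$. The same holds for
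$T'$. Hence the value $W_{-i}$ obtained after deleting $i$ equals $W$, unless $i$
is disturbed or lies in one of the lists of a disturbed index. It follows that
\[
\Var W\le\E\sum_i(W-W_{-i})^2\le C\,\E D=o(N).
\]
For fixed sizes the first inequality is that of Efron and Stein. For Poisson
sizes it is the Poincar\'e inequality combined with the Mecke formula \cite{LP}.
So $(T-\E T)/\sqrt N$ has the same limit as $(T'-\E T')/\sqrt N$.

\subsection{The mean}

For Poisson sizes, \eqref{mean} holds without error, by the Mecke formula. For
fixed sizes, write $B=B_{xy}$ and $t=\nu(B)$. The factor $\pi_K(Nt)$ must be
replaced by
\[
\P\bigl\{\mathrm{Bin}(N_1-1,F(B))+\mathrm{Bin}(N_2-1,G(B))<K\bigr\},
\]
with independent binomials. Since $F(B),G(B)\le Ct$, Le Cam's inequality bounds
the difference by $C(Nt^2+t)$. Both quantities are also at most $Ce^{-cNt}$, by
Chernoff's bound. As $g\le\phi/q$ and $\nu(B_{xY})$ is uniform, the total error is
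at most
\[
CN^2\int_0^1\min(Nt^2+t,e^{-cNt})\dd t=O(\log^3N).
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:power}}\label{app:power}

\subsection{Preparations}

Let $g=f_{\theta_1+\delta h}$, use dots for derivatives in $\delta$, and put
\[
\mu_N(\delta)=N\iint f(x)g(y)\,\pi_K\bigl(NpF(B_{xy})+NqG(B_{xy})\bigr)\dd x\dd y .
\]
With $\rho=\sqrt g$ we have $\dot g=2\rho\dot\rho$ and
$\ddot g=2\dot\rho^2+2\rho\ddot\rho$, continuously in $L^1$. The double integral
is a smooth function of $g\in L^1$, so it may be differentiated twice under the
integral sign. Since $\rho\ge0$, we have $\dot\rho=0$ almost everywhere on
$\{g=0\}$, and so $\dot g$ and $\ddot g$ vanish there. At $\delta=0$, the
functions $s=\dot g/f\in L^2(F)$ and $s_2=\ddot g/f\in L^1(F)$ therefore have mean
zero.

Define a measure of mass at most $2$ by
\[
\Lambda_N(\mathrm dx,\mathrm dy)=Ne^{-N\nu(B_{xy})/2}\,\nu(\mathrm dx)\nu(\mathrm dy),
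\]
and let $\bar w=\bar w(x,y)$ be the $\nu$-average of a function $w$ over $B_{xy}$.

\begin{lem}\label{lem:stone}
For $k\in\{1,2\}$,
\[
\int\bigl(|w(x)|^k+|w(y)|^k+|\bar w|^k\bigr)\dd\Lambda_N\le C\int|w|^k\dd\nu .
\]
Moreover, $\Lambda_N\{|x-y|>r\}\to0$ for every $r>0$, uniformly in $g$.
\end{lem}

\begin{proof}
By Jensen's inequality we may take $k=1$ and $w\ge0$. The first marginal of
$\Lambda_N$ is at most $2\nu$. By \eqref{stone}, the second is at most
$2\gamma_d\nu$. Again by \eqref{stone},
\[
\int\bar w\dd\Lambda_N=\int_0^1\frac{Ne^{-Nt/2}}t
\iint w(z)\mathbf 1\{\nu(B_{xz})\le t\}\,\nu(\mathrm dx)\nu(\mathrm dz)\dd t
\le2\gamma_d\int w\dd\nu .
\]
For the last claim, partition $\R^d$ into cubes $A$ of diameter $r$. Then
\[
\Lambda_N\{|x-y|>r\}\le2\int e^{-N\nu(B(x,r))/2}\,\nu(\mathrm dx)
\le2\sum_A\nu(A)e^{-N\nu(A)/2}.
\]
Each term of the sum is at most $\min\{\nu(A),1/N\}$. The claim follows because
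the laws $\nu$ are tight when the parameter ranges over a compact neighborhood of
$\theta_1$.
\end{proof}

Take $\nu=F$ and approximate $s$ in $L^1(F)$ by continuous functions with compact
support. Since $\pi_K(t)\le Ce^{-t/2}$, the lemma shows that \eqref{drift}
converges absolutely and that $\lambda_N\to0$.

\subsection{The gradient and the Hessian}

\begin{lem}\label{lem:deriv}
We have $\mu_N'(0)=p\lambda_N$. If $\delta_N\to0$, then
$\mu_N''(\delta_N)=-2pqKI(h)+o(1)$, uniformly over unit vectors $h$.
\end{lem}

\begin{proof}
For fixed $x$, put $v(r)=F(B(x,r))$ and $u(r)=\int_{B(x,r)}sf$. Then
\[
\mu_N'(0)=N\int f(x)\Bigl\{\int_0^\infty\pi_K(Nv)\dd u
+q\int_0^\infty Nu\,\pi_K'(Nv)\dd v\Bigr\}\dd x .
\]
Since $u(0)=u(\infty)=0$, integration by parts turns the braces into
$p\int\pi_K(Nv)\dd u$. The term with $s(x)$ in \eqref{drift} is zero, because
$\int\pi_K(Nv)\dd v$ does not depend on $x$. This proves the first claim.

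For the second, by compactness we may let $h_N\to h$. Put $w_0=g/\phi\le1/q$,
$w_1=\dot g/\phi$ and $w_2=\ddot g/\phi$, evaluated at $\delta_N$ in the
direction $h_N$. With $t=N\nu(B_{xy})$,
\begin{multline}\label{hess}
\mu_N''(\delta_N)=N\iint f(x)\phi(y)\Bigl\{w_2(y)\pi_K(t)
+q\bigl[2w_1(y)\bar w_1+w_0(y)\bar w_2\bigr]t\pi_K'(t)\\
+q^2w_0(y)\bar w_1^2\,t^2\pi_K''(t)\Bigr\}\dd x\dd y .
\end{multline}
We have $f\le\phi/p$ and $|t^i\pi_K^{(i)}(t)|\le Ce^{-t/2}$, so each term is
controlled by an integral against $\Lambda_N$.

The function $\sqrt{g/\phi}$ is bounded and tends to $1$ in $F$-measure. Hence
$w_1\sqrt\phi=2\dot\rho\sqrt{g/\phi}\to s\sqrt f$ in $L^2$. Also
$w_2\phi\to s_2f$ and $\phi\to f$ in $L^1$. Given $\epsilon\in(0,1)$, choose
continuous $v_1,v_2$ with compact support such that
$\|s-v_1\|_{L^2(F)}<\epsilon$ and $\|s_2-v_2\|_{L^1(F)}<\epsilon$. For large $N$
we then have $\|w_1-v_1\|_{L^2(\nu)}<\epsilon$ and
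$\|w_2-v_2\|_{L^1(\nu)}<\epsilon$.

We make three replacements in \eqref{hess}, each justified by Lemma
\ref{lem:stone}. Replacing $w_1,w_2$ by $v_1,v_2$ costs $O(\epsilon)$, by the
Cauchy--Schwarz inequality. Replacing $w_0$ by $1$ then costs $o(1)$, since
$\int|w_0-1|\dd\nu\to0$. Replacing $v_i(y)$ and $\bar v_i$ by $v_i(x)$ costs
$o(1)$, by uniform continuity. The integral in $y$ has now become an integral in
$t$ over $[0,N]$. The integrals of $\pi_K$, $t\pi_K'$ and $t^2\pi_K''$ over
$[0,\infty)$ are $K$, $-K$ and $2K$. Therefore
\[
\mu_N''(\delta_N)=K\int(pv_2-2pqv_1^2)f+O(\epsilon)+o(1)
=-2pqKI(h)+O(\epsilon)+o(1).
\]
Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Completing the proof}

By Lemma \ref{lem:deriv}, uniformly on shrinking neighborhoods of $0$,
\[
\mu_N(\delta)-\mu_N(0)=p\delta\bigl\{\lambda_N-(qKI(h)+o(1))\delta\bigr\}.
\]
If $\lambda_N\ne0$, then, since $\lambda_N\to0$, the intermediate value theorem
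gives a second zero $\delta_N^*=(1+o(1))\lambda_N/(qKI(h))$ of this function. If
$\lambda_N=0$, then $0$ is a double zero, and we put $\delta_N^*=0$. In either
case the error formula for linear interpolation gives
\[
\mu_N(0)-\mu_N(\delta_N)=-\tfrac12\mu_N''(\zeta_N)\,\delta_N(\delta_N-\delta_N^*)
=(1+o(1))\,pqKI(h)\,\delta_N(\delta_N-\delta_N^*),
\]
for some $\zeta_N$ in the convex hull of $0$, $\delta_N$ and $\delta_N^*$. By
Proposition \ref{ppn:clt}, the power is
\[
\Phi\bigl(z_\alpha+pq\sqrt N\{\mu_N(0)-\mu_N(\delta_N)\}/\sigma\bigr)+o(1).
\]
Since $\Phi(z+(1+o(1))x)-\Phi(z+x)\to0$ uniformly in $x\in\R$, this proves
\eqref{power}. The argument allows the unit vector $h$ to vary with $N$, which
gives the uniformity.

Finally, let $r_N$ be the positive solution of
$\sqrt N\delta(\delta-\delta_N^*)=1$. The quadratic formula shows that
$r_N\asymp t_N(h)$. By convexity, $\sqrt N\delta(\delta-\delta_N^*)$ is at most
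$\delta/r_N$ on $[0,r_N]$, and at least $\delta/r_N$ on $[r_N,\infty)$. This
proves \eqref{threshold}. \qed

\section{Proof of Theorem \ref{thm:exp}}\label{app:exp}

\subsection{Proof of part (a): the boundary term}

The measure
\[
k_N(x,\mathrm dy)=N\pi_K(NF(B_{xy}))f(y)\dd y
\]
is the intensity of the $K$ points nearest to $x$ in a Poisson process with
intensity $Nf$. Put
\[
M_N(x)=\int(y-x)(y-x)^\top k_N(x,\mathrm dy),\qquad D_N(x)=\tr M_N(x).
\]
Thus $D_N(x)$ is the expected sum of $|y-x|^2$ over those points. This sum is a
minimum of finitely many quadratics in $x$, and on bounded sets it is Lipschitz
with a nonrandom constant. At any fixed $x$ it is almost surely differentiable,
with gradient $-2\sum(y-x)$. Taking expectations gives
\begin{equation}\label{gradient}
\int(y-x)\,k_N(x,\mathrm dy)=-\tfrac12\nabla D_N(x).
\end{equation}
This is an averaged form of the gradient formula for the distance to a measure
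\cite{CCM}.

Since $S$ is Lipschitz, $F(B_{xy})\ge c|x-y|^d$ for $x,y\in S$. Hence
$k_N(x,\mathrm dy)\le CNe^{-cN|y-x|^d}\dd y$, and $N^{2/d}M_N$ is bounded on $S$.
Substitute $y=x+N^{-1/d}z$ and use dominated convergence. At interior points this
gives
\[
N^{2/d}M_N(x)\to d^{-1}C_{K,2}f(x)^{-2/d}\,\mathrm I_d .
\]
At almost every boundary point there is a tangent plane, and the rescaled domain
tends to a half-space. At such points $N^{2/d}D_N(x)\to C_{K,2}(f(x)/2)^{-2/d}$.

Taylor's formula for $s$, \eqref{gradient} and the divergence theorem now yield
\[
\lambda_N=\frac12\int_SD_N\operatorname{div}(f\nabla s)
-\frac12\int_{\partial S}D_Nf\,\partial_{\mathbf n}s
+\frac12\int_Sf\tr(M_N\nabla^2s)+o(N^{-2/d}).
\]
Multiply by $N^{2/d}$ and pass to the limit. Formula \eqref{a2} then follows from
\[
\int_Sf^{-2/d}\operatorname{div}(f\nabla s)
=\int_{\partial S}f^{1-2/d}\partial_{\mathbf n}s
+\frac2d\int_Sf^{1-2/d}\,\nabla s\cdot\nabla\log f .
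\]

\subsection{A one-dimensional expansion}

\begin{lem}\label{lem:laplace}
Let $J\ge0$. Let $A$ and $Q$ be smooth on $[0,1]$, with $Q\ge c$ and with
derivatives of orders $0,\ldots,J+2$ bounded by $C$. For real $n\ge1$,
\[
d\int_0^1nr^{d-1}A(r)\,\pi_K(nr^dQ(r))\dd r
=\sum_{j=0}^JC_{K,j}\Bigl(\frac{V_d}n\Bigr)^{j/d}[r^j]\{AQ^{-1-j/d}\}
+O(n^{-(J+1)/d}),
\]
with an implied constant depending only on $c,C,d,J,K$.
\end{lem}

\begin{proof}
On an interval $[0,r_*]$ depending only on these constants, $\rho=rQ(r)^{1/d}$ has
derivative bounded away from zero. The rest of the integral is exponentially
small in $n$. On this interval write
$r^{d-1}A(r)\dd r=\rho^{d-1}\tilde A(\rho)\dd\rho$, expand $\tilde A$ to order
$J$, and use
\[
d\int_0^\infty n\rho^{d-1+j}\pi_K(n\rho^d)\dd\rho=C_{K,j}(V_d/n)^{j/d}.
\]
The coefficient $[\rho^j]\tilde A$ is the formal residue of
$\rho^{-1-j}\tilde A\dd\rho=r^{-1-j}AQ^{-1-j/d}\dd r$. Formal residues are
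invariant under a change of variable, so it equals $[r^j]\{AQ^{-1-j/d}\}$.
\end{proof}

\subsection{Proof of part (b): bounded supports}

We claim that there are $r_0>0$, a finite measure space $\Omega$, and functions
$x(\omega,r)\in S$ and $\mathcal J(\omega,r)$ with the following two properties.
First, for $0<r\le r_0$ and integrable $\psi$,
\[
\int_S\psi=\int_\Omega\psi(x(\omega,r))\,\mathcal J(\omega,r)\dd\omega .
\]
Second, for every $\psi\in C^\infty(\R^d)$, the functions
\begin{equation}\label{smoothfns}
x(\omega,r),\quad\mathcal J(\omega,r),\quad
r^{-d}\int_{B(x(\omega,r),r)\cap S}\psi,\quad
r^{1-d}\int_{\partial B(x(\omega,r),r)\cap S}\psi
\end{equation}
are smooth in $r\in[0,r_0]$, with each derivative bounded uniformly in $\omega$.

Assume the claim. Write \eqref{drift} in polar coordinates about $x$, with
$r=|y-x|$. The range $r>r_0$ contributes $O(e^{-cN})$. For each $r\le r_0$,
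substitute $x=x(\omega,r)$. This gives
\[
\lambda_N=\int_\Omega\int_0^{r_0}Nr^{d-1}A(\omega,r)\,
\pi_K(Nr^dQ(\omega,r))\dd r\dd\omega+O(e^{-cN}),
\]
where $A$ and $Q\ge c$ are uniformly smooth in $r$ and do not depend on $K$. Lemma
\ref{lem:laplace}, after rescaling $r$, gives an expansion over $0\le j\le J$ with
the stated dependence on $K$. The terms $j=0,1$ vanish by part (a). It remains to
prove the claim.

\subsubsection*{Polytopes}
Write $S=\bigcap_i\{L_i\ge0\}$, where the $L_i$ are affine with unit gradients.
For each set $\mathcal I$ of indices consider the polytope
\[
P_{\mathcal I}=\{(x,r)\in S\times[0,1]:L_i(x)\le r\text{ for }i\in\mathcal I,\
L_i(x)\ge r\text{ for }i\notin\mathcal I\}.
\]
Its slices at height $r$, as $\mathcal I$ varies, tile $S$ up to null sets. Choose
$r_0$ below every positive height of a vertex of these polytopes. For
$0<r\le r_0$, each slice has a fixed combinatorial type, and its vertices are
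affine in $r$.

Subdivide each $d$-dimensional slice barycentrically. Let $\omega$ specify a simplex
and barycentric coordinates in it. Then $x(\omega,r)$ is affine in $r$, and the
Jacobian $\mathcal J$ is a polynomial in $r$. For $i\in\mathcal I$ we have
$L_i(x(\omega,0))=0$, so $L_i(x(\omega,r))/r$ does not depend on $r$. The
constraints with $i\notin\mathcal I$ hold on all of $B(x(\omega,r),r)$. Hence the
set $r^{-1}\{(B(x,r)\cap S)-x\}$, at $x=x(\omega,r)$, does not depend on $r$. The
claim follows.

\subsubsection*{Smooth boundaries}
We may assume $d\ge2$. Parametrize a collar of the boundary by
$\xi-\tau\mathbf n(\xi)$, with $\xi\in\partial S$ and $0\le\tau\le r_1$, and take
$r_0$ much smaller than $r_1$. Outside the collar use the identity map. Inside it
use the two substitutions $\tau=r+u(r_1-r)$ and $\tau=ur$, with $u\in[0,1]$. Only
under the last substitution can $B(x,r)$ leave $S$.

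In that case, take coordinates centered at $\xi$ in which $S$ is locally
$\{z_d\ge\chi(z')\}$, with $\chi(0)=0$ and $\nabla\chi(0)=0$. For unit vectors
$e\in\R^{d-1}$, write $\chi(\rho e)=\rho^2\tilde\chi(\rho,e)$ with $\tilde\chi$
smooth. Consider the sphere of radius $\rho=vr$ about $x$, where $0<v\le1$. It
lies in $S$ if $v\le u$. Otherwise define $\beta\in[0,\pi/2]$ by $\cos\beta=u/v$.
The point
\[
z'=\rho\sin\vartheta\,e,\qquad z_d=\rho(\cos\beta-\cos\vartheta),\qquad
0\le\vartheta\le\pi,
\]
of this sphere lies outside $S$ exactly when
\[
\sin\frac\vartheta2\,\Bigl\{1-2\rho\cos^2\frac\vartheta2\;
\tilde\chi(\rho\sin\vartheta,e)\Bigr\}^{1/2}<\sin\frac\beta2 .
\]
For small $r_0$ this fails when $\vartheta\ge2\pi/3$. On $[0,2\pi/3]$ the left side
is smooth, and its $\vartheta$-derivative is at least a positive constant. By the
implicit function theorem the condition reads $\vartheta<\vartheta_0$, where
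$\vartheta_0$ is smooth in $\rho$, uniformly in $\beta$, $e$ and $\xi$. Note that
$\beta$ does not depend on $r$. Integrating over $\vartheta\in[\vartheta_0,\pi]$,
over $e$, and (for the ball) over $v$, we find that the functions
\eqref{smoothfns} are uniformly smooth. This proves the claim.

\subsection{Proof of part (c): open supports}

Put $J=\lfloor d/4\rfloor$ and $n=n(x)=NV_df(x)\ell(x)^d$. On $B(x,\ell(x))$ the
density is comparable to $f(x)$. With $\nu=F$, it follows that
\[
\Lambda_N\{|y-x|>\ell(x)\}\le2\int fe^{-cn}=o(N^{-1/2}).
\]
Here we used dominated convergence and $\sqrt Ne^{-cn}\le C(f\ell^d)^{-1/2}$. By
Lemma \ref{lem:stone} and the Cauchy--Schwarz inequality, these pairs contribute
$o(N^{-1/4})$ to \eqref{drift}.

Let $A_x(r)$ be the average of $\{s(y)-s(x)\}f(y)/f(x)$ over the sphere
$\partial B(x,r)$. The other pairs contribute
\[
\int f(x)\Bigl\{d\int_0^1nr^{d-1}A_x(\ell r)\,
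\pi_K(nr^dQ_x(\ell r))\dd r\Bigr\}\dd x .
\]
The functions $A_x(\ell r)/w(x)$ and $Q_x(\ell r)$ satisfy the hypotheses of Lemma
\ref{lem:laplace}, uniformly in $x$. So the expression in braces equals
\[
\sum_{j=0}^JC_{K,j}(Nf(x))^{-j/d}[r^j]\{A_xQ_x^{-1-j/d}\}
\]
up to an error of at most $Cwn^{-(J+1)/d}$ when $n\ge1$. When $n<1$, the error is
trivially at most $Cwn^{-J/d}$. Thus $N^{1/4}$ times the error tends to zero
pointwise and is at most $Cw(f\ell^d)^{-1/4}$. This bound is $F$-integrable, by the
Cauchy--Schwarz inequality. The integrated error is therefore $o(N^{-1/4})$. The
coefficients are $F$-integrable too, being at most $Cw\{1+(f\ell^d)^{-1/4}\}$.

The Taylor series of $A_x$ and $Q_x$ are even, and $A_x(0)=0$. Only even $j\ge2$
remain. To obtain \eqref{aj}, drop the subscript $x$, and put
$\mathsf D=r\partial_r$ and $\eta=j/d$. Differentiating the integral over
$B(x,r)$ gives $A=(1+\mathsf D/d)(QR)$, so
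\[
AQ^{-1-\eta}=Q^{-\eta}R+\frac1dQ^{-\eta}\mathsf DR-\frac1jR\,\mathsf D(Q^{-\eta})
=\Bigl(1-\frac{\mathsf D}j\Bigr)(Q^{-\eta}R)
+\Bigl(\frac1d+\frac1j\Bigr)Q^{-\eta}\mathsf DR .
\]
The first term on the right has zero coefficient of $r^j$. \qed

\section{The normal family: proof of Theorem \ref{thm:normal}}\label{app:normal}

After a rigid motion, $\mu=0$ and $\Sigma^{-1}=\diag(\kappa_1,\ldots,\kappa_d)$. The
reflections $x_i\mapsto-x_i$ preserve $f$ and all distances. Hence the linear and
off-diagonal terms of the score contribute nothing to \eqref{drift}. We may
therefore take $v=0$ and $H=\diag(h_1,\ldots,h_d)$, so that
$\tau_k=\sum_ih_i\kappa_i^{k+1}$.

Now let $m$ denote any integer with $1\le m\le d/8$. By Theorem \ref{thm:exp}(c), it
suffices to show that if $\tau_1=\cdots=\tau_{m-1}=0$, then
\begin{equation}\label{goal}
a_{2m}=(-1)^mc_{d,m}C_{K,2m}(\det\Sigma)^{m/d}\tau_m,\qquad c_{d,m}>0 .
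\end{equation}
All series below are formal. Put
\[
b=\frac d2+1,\qquad\eta=\frac{2m}d,\qquad\zeta=\frac1{1-\eta},\qquad
t=-\frac{r^2}2,\qquad y_i=\frac{\kappa_ix_i^2}2 .
\]
Write $(b)_k=b(b+1)\cdots(b+k-1)$, and let $\mathcal B$ be the linear map
$t^k\mapsto t^k/(b)_k$.

\subsection{A generating function}

Pizzetti's formula for the average over a ball states that
\[
Q_x=\sum_{k\ge0}\frac{r^{2k}}{4^kk!\,(b)_k}\frac{\Delta^kf}f
=\mathcal B\Bigl[\frac{e^{-t\Delta/2}f}f\Bigr].
\]
The heat operator $e^{-t\Delta/2}$ replaces the variances $1/\kappa_i$ by
$1/\kappa_i-t$. Hence
\begin{equation}\label{Qseries}
Q_x=\mathcal B\Bigl[\prod_i\frac{e^{-y_i\kappa_it/(1-\kappa_it)}}{\sqrt{1-\kappa_it}}\Bigr]
=\mathcal B\Bigl[\exp\sum_{k\ge1}U_kt^k\Bigr],\qquad
U_k=\sum_i\kappa_i^k\Bigl(\frac1{2k}-y_i\Bigr).
\end{equation}
Also $R_x=\dot Q_x/Q_x$, where the dot is the derivative in the parameter at fixed
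$x$. Since $\dot\kappa_i=-h_i\kappa_i^2$,
\begin{equation}\label{Udot}
\dot U_k=\sum_ih_i\kappa_i^{k+1}\Bigl((k+1)y_i-\frac12\Bigr).
\end{equation}
Under the probability density proportional to $f^{1-\eta}$, the $y_i$ are i.i.d.\
gamma variables with shape $\frac12$ and scale $\zeta$. The normalizing constant
is $\int f^{1-\eta}=(2\pi)^m\zeta^{d/2}(\det\Sigma)^{m/d}$. Since
$r\partial_r=2t\partial_t$, formula \eqref{aj} becomes
\begin{equation}\label{a2m}
a_{2m}=(-\pi)^m\Bigl(\frac2d+\frac1m\Bigr)\zeta^{d/2}C_{K,2m}(\det\Sigma)^{m/d}\,\E W,
\qquad W=[t^m]\{Q_x^{-\eta}\,t\partial_tR_x\}.
\end{equation}

\subsection{Reduction to a single constant}

Give $U_k$ and $\dot U_k$ the weight $k$. Then $W$ is a polynomial in these
variables, homogeneous of weight $m$ and linear in the dotted ones. Its
coefficients depend only on $b$, $\eta$ and $m$.

By independence, a joint cumulant of undotted variables of total weight $k$ is a
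constant times $S_k=\sum_i\kappa_i^k$. With one dotted variable it is a constant
times $\tau_k$. The moment--cumulant formula gives
\begin{equation}\label{cumulant}
\E W=e_m\tau_m+\sum_{k=1}^{m-1}\tau_kP_k(S_1,\ldots,S_{m-k}),
\end{equation}
where $e_m$ is a constant and the polynomials $P_k$ have no constant term. By
\eqref{a2m}, the claim \eqref{goal} follows once we show that $e_m>0$.

With $b$, $\eta$ and $\zeta$ held fixed, \eqref{cumulant} remains valid, with the
same coefficients, when the sums in \eqref{Qseries} and \eqref{Udot} have any
number $n$ of terms. Take $n$ terms with $\kappa_i=h_i=1$. Then $S_k=\tau_k=n$, so
$e_m$ is the coefficient of $n$ in the polynomial $\E W$.

Let $y=\sum y_i$, so that $U_k=\frac n{2k}-y$ and $\dot U_k=(k+1)y-\frac n2$. On
$U_kt^k$, and hence on $Q_x$, the dot acts as $-(t\partial_t+y\partial_y)$. Setting
$L=-\log Q_x$, we obtain
\begin{equation}\label{Wny}
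W=W(n,y)=[t^m]\bigl\{e^{\eta L}\,t\partial_t(t\partial_t+y\partial_y)L\bigr\}.
\end{equation}
To first order in $(n,y)$ we have $L=\sum_k(y-\frac n{2k})t^k/(b)_k$. Thus the
polynomial $W$ has no constant term, and its linear part is
\begin{equation}\label{linear}
\frac m{(b)_m}\Bigl((m+1)y-\frac n2\Bigr).
\end{equation}
For $l\ge1$, the polynomial $\E y^l=\zeta^l(n/2)_l$ has no constant term, and its
coefficient of $n$ is $\frac12\zeta^l(l-1)!$. Therefore
\begin{equation}\label{em}
e_m=-\frac m{2(b)_m}+\frac12\sum_{l\ge1}\zeta^l(l-1)!\;[y^l]W(0,y).
\end{equation}

\subsection{Positivity}

\begin{lem}
At $n=0$, all coefficients of $L$, as a series in $t$ and $y$, are nonnegative.
\end{lem}

\begin{proof}
At $n=0$ we have $Q:=Q_x=\mathcal B[E]$ with $E=\exp\{-yt/(1-t)\}$. This series
satisfies $\partial_yE=t(\partial_yE-E)$. For every series $Z$,
\[
(t\partial_t+b-1)\mathcal B[tZ]=t\,\mathcal B[Z],
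\]
as one checks on monomials. Hence
$(t\partial_t+b-1)\partial_yQ=t(\partial_yQ-Q)$. Substituting $Q=e^{-L}$ gives
\[
(t\partial_t+b-1)\partial_yL=t(1+\partial_yL)+(t\partial_tL)(\partial_yL).
\]
Write $L=\sum_{k\ge1}L_k(y)t^k$, and put $L_0=0$. Since $Q=1$ at $y=0$, we have
$L_k(0)=0$. Comparing coefficients of $t^k$,
\[
(k+b-1)L_k'=\mathbf 1\{k=1\}+L_{k-1}'+\sum_{i=1}^{k-1}i\,L_iL_{k-i}' .
\]
The lemma follows by induction on $k$.
\end{proof}

By \eqref{Wny}, every term of the sum in \eqref{em} is then nonnegative. Keeping
only $l=1$ and using \eqref{linear},
\[
e_m\ge\frac m{2(b)_m}\bigl\{(m+1)\zeta-1\bigr\}>0 .
\]
This proves \eqref{goal}. The thresholds follow from \eqref{threshold}. \qed

\section{Exponential tilts: proof of Theorem \ref{thm:all}}\label{app:all}

If $s$ is bounded and not $F$-almost surely constant, the family
$f_\theta\propto e^{\theta s}f$ satisfies Assumption \ref{ass}. Its score at $0$ is
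$s$ up to an additive constant, which does not affect \eqref{drift}. Define the
bounded function
\[
\Psi(t)=\iint\{s(y)-s(x)\}\,\mathbf 1\{F(B_{xy})<t\}\,F(\mathrm dx)F(\mathrm dy).
\]
Let $\xi$ be a gamma variable with shape $K$ and scale $1$. Then
$\pi_K(u)=\P(\xi>u)$, so $\lambda_N=N\,\E\Psi(\xi/N)$. Thus
$\lambda_N\asymp N^{-\gamma}$ whenever $\Psi(t)\asymp t^{1+\gamma}$ as
$t\downarrow0$.

\begin{lem}\label{lem:ball}
Let $F$ be uniform on the unit ball, let $0<\eta,t\le1$, and put $\rho=t^{1/d}$. Let
$\Psi_\eta$ be the function $\Psi$ for $s_\eta(x)=-\mathbf 1\{|x|>1-\eta\}$. Then
\[
0\le\Psi_\eta(t)\le d\eta t\,\mathbf 1\{\eta<3\rho\},\qquad\text{and}\qquad
\Psi_\eta(t)\ge c\eta t\ \text{ if }\ 2\eta\le\rho\le\tfrac12 .
\]
\end{lem}

\begin{proof}
Let $r(x)$ be the least radius with $F(B(x,r))\ge t$. It is a nondecreasing
function of $|x|$, and it equals $\rho$ when $|x|\le1-\rho$. Shrinking the unit
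ball toward $x$ by the factor $\rho$ shows that $r(x)\le2\rho$. The pairs with
$|x-y|<\min\{r(x),r(y)\}$ cancel by symmetry, so
\[
\Psi_\eta(t)=\iint_{r(y)\le|x-y|<r(x)}\{s_\eta(y)-s_\eta(x)\}\,F(\mathrm dx)F(\mathrm dy).
\]
On this set $|y|<|x|$, $|x|>1-\rho$ and $|y|>1-3\rho$. The integrand there is
$\mathbf 1\{|y|\le1-\eta<|x|\}$, which vanishes if $\eta\ge3\rho$. The admissible
$x$ have mass at most $d\eta$, and for each of them the admissible $y$ have mass at
most $t$. This proves the first assertion.

Now let $2\eta\le\rho\le\frac12$ and $|x|>1-\eta$. Any ball about $x$ of radius at
least $\rho$ has at least a fixed fraction of its volume outside the half-space
$\{z:z\cdot x\le|x|\}$. Hence $r(x)>(1+c_1)\rho$ for some $c_1=c_1(d)\in(0,1)$.
Every $y$ within distance $c_1\rho/2$ of $x-(1+c_1/2)\rho x/|x|$ satisfies
$|y|\le1-\rho$ and $r(y)=\rho\le|x-y|<r(x)$. These $y$ have mass $(c_1/2)^dt$, and
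the points $x$ have mass at least $\eta$. This proves the lower bound.
\end{proof}

\subsection{Proof of part (a)}

Up to an additive constant, $(1-|x|^2)^\beta$ equals
$\int_0^1s_\eta(x)\dd\{(2\eta-\eta^2)^\beta\}$. Integrating the bounds of Lemma
\ref{lem:ball} gives $\Psi(t)\asymp t\rho^{1+\beta}=t^{1+(1+\beta)/d}$.

\subsection{Proof of part (b)}

If $\gamma>1/d$, use part (a). Otherwise $\gamma<2/(d+1)$, and we can choose $a>0$
with $\gamma=2a/(1+a+ad)$. For $i\ge2$, let $B_i$ be the ball with center
$(4^{-i},0,\ldots,0)$ and radius $4^{-i}/10$. Let $F$ be uniform on each $B_i$, with
masses $b_i$ proportional to $i^{-1-a}$. Let $s=-1$ on the outer shell of $B_i$ of
relative thickness $\eta_i=i^{-a}$, and let $s=0$ elsewhere.

If $x\in B_i$ and $y$ lies in another ball, then $B_{xy}\supset B_i$. So when
$b_i\ge t$, the points $x\in B_i$ contribute exactly $b_i^2\Psi_{\eta_i}(t/b_i)$ to
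$\Psi(t)$. By Lemma \ref{lem:ball}, the total of these contributions lies between
\[
ct\sum_{i:\ 2^db_i\eta_i^d\le t\le2^{-d}b_i}b_i\eta_i\qquad\text{and}\qquad
Ct\sum_{i:\ b_i\eta_i^d<3^dt}b_i\eta_i .
\]
We have $b_i\eta_i\asymp i^{-1-2a}$ and $b_i\eta_i^d\asymp i^{-(1+a+ad)}$, so both
bounds are of order $t^{1+\gamma}$.

Finally, let $E$ be the union of the $B_i$ with $b_i<t$. Then
$F(E)\asymp t^{a/(1+a)}$, which exceeds $t$ for small $t$. The diameter of $E$ is
smaller than its distance from the other balls. So if $x\in E$, $y$ is in the
support, and $F(B_{xy})<t$, then $y\in E$. By \eqref{stone}, the points $x\in E$
contribute in absolute value at most
\[
(1+\gamma_d)\,t\int_E|s|\dd F\le Ct^{1+2a/(1+a)}=o(t^{1+\gamma}).
\]
Hence $\Psi(t)\asymp t^{1+\gamma}$, which completes the proof. \qed

\end{document}
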